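\documentclass[aps,pra,onecolumn,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Asymptotically exact kinetics and optimal loading of a Bose-Einstein condensate in a dimple potential}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the kinetics of condensation in a square dimple fed by a thermal reservoir, in the limit where the reservoir's phase space density $\rho$ is small. We keep all two-body collisions as well as three-body loss, and assume nothing about the energy distribution in the dimple. Using a family of entropy inequalities, we prove that the dimple population obeys a closed growth law. This law gives the onset time, the loading time, and the condensate yield, including their prefactors. Condensation begins after of order $\ln(1/\rho)$ collision times, whereas the rate equations commonly used for dimples require of order $1/\rho$ or more, up to logarithms. Deeper dimples load faster. We find the optimal ramp of the dimple depth and its yield in closed form. When loss is strong, this yield scales with the reservoir-to-dimple volume ratio $\Omega$ as $\Omega^{-2/3}$, compared with $\Omega^{-1}$ at fixed depth.
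\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Making a condensate is a race against atom loss. One way to gain ground is to add a small, deep ``dimple'' to a large trap, so that collisions gather atoms into a region of high phase space density \cite{pinkse,stamperkurn}. Dimples have been used to condense cesium \cite{weber}, to reach degeneracy by laser cooling \cite{stellmer}, and to sustain a condensate indefinitely \cite{chen}. In designing such an experiment one wants to know when the condensate will appear, how large it will become, and how the depth should be chosen. Here we answer these questions analytically for a dilute reservoir.

Dutta and Mueller \cite{dm} addressed them by simulating rate equations for a square dimple in a harmonic reservoir. They found a saturation time which grows with the depth and is nearly proportional to the volume ratio $\Omega$. With three-body loss, their peak condensate fraction falls as $1/\Omega$ at large $\Omega$. Their model underlies recent work on repeated condensate extraction \cite{kovalchuk}. It omits collisions within the dimple, and also ``capture'' collisions, in which a reservoir atom strikes a bound atom and both end up bound. They expected these to change the results by factors of order two.

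Other approaches include these collisions. Garrett {\it et al.} \cite{garrett} integrated the ergodic quantum Boltzmann equation numerically for the parameters of their experiment. Comparat {\it et al.} \cite{comparat} argued from order-of-magnitude estimates that capture leads to exponential loading, and hence to a loading time logarithmic in the density gain. They neglected evaporation, and obtained a rate which does not depend on the depth. Roos {\it et al.} \cite{roos} studied the balance of capture and evaporation in a trap fed by a beam. For a closed uniform gas there are proofs of condensation in finite time and of relaxation to equilibrium \cite{ev,lu,cailu,luoliu}. We know of no controlled derivation of the growth rate, the onset time, or the best yield for a dimple.

In Sec.~\ref{formalism} we write the kinetic equations with every two-body channel. In Sec.~\ref{growth} we state our main result, a growth law which becomes exact as the initial phase space density $\rho$ tends to zero. In Sec.~\ref{times} we extract the timescales, and show that the omitted collisions shorten the onset time by a factor which diverges at least as $1/\rho$, up to logarithms. In Sec.~\ref{yield} we find the yield at fixed depth, and in Sec.~\ref{ramp} we optimize over ramps of the depth. The growth law is proved in Appendices \ref{appconvex}--\ref{appgrowth}.

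We retain several idealizations of Ref.~\cite{dm}. The reservoir stays in internal equilibrium, occupations depend only on energy, and mean-field shifts are ignored. The dimple is thin enough that it does not deplete the reservoir atoms crossing it. We take the outer trap to be infinitely deep, and drop three-body events involving the dilute unbound atoms. Within this model the only approximation is the limit defined in Eq.~(\ref{limit}).

\section{Formalism}\label{formalism}

\subsection{Physical parameters}

We measure energies in units of $k_BT_{r0}$, where $T_{r0}$ is the initial reservoir temperature. We measure times in units of $\tau_{\rm coll}=(n_{r0}\sigma_{\rm el}\bar v)^{-1}$, where $n_{r0}$ and $\bar v$ are the initial peak density and mean speed, and $\sigma_{\rm el}$ is the elastic cross section. The dimple is a cube of side $\tilde l_d\lambda_{r0}$, with $\lambda_{r0}$ the initial thermal wavelength. We divide all extensive quantities by $\tilde l_d^{\,3}$.

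The reservoir is a harmonically trapped Boltzmann gas with $\rho=n_{r0}\lambda_{r0}^3$. Its initial effective volume is $\Omega$ times that of the dimple. When it has temperature $T$ and holds a fraction $f_r$ of the original atoms, its population, energy, and fugacity are
\begin{equation}
N_r=\rho\Omega f_r,\qquad E_r=3N_rT,\qquad z=\rho f_r/T^3 .
\end{equation}
Condensation requires a depth $\varepsilon$ larger than the magnitude of the initial chemical potential. We therefore write
\begin{equation}
\varepsilon=\alpha\Lambda,\qquad \Lambda=\ln(1/\rho),\qquad \alpha>1 .
\end{equation}

Let $N=N_0+N_{nc}$ be the bound population, split into its ground-state and excited parts. The condensate fraction is $f_0=N_0/\rho\Omega$. The three-body coefficient $L$ enters through $K=L\tau_{\rm coll}/\lambda_{r0}^6$. We define the scaled population, transfer, and loss strength,
\begin{equation}
p=\frac{\Lambda N}{3\rho\Omega},\qquad \xi=\frac{\Lambda}{3}(1-f_r),\qquad \kappa=K\Big(\frac{3\rho\Omega}{\Lambda}\Big)^2,
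\end{equation}
so that $KN^2=\kappa p^2$. By the ``dilute limit'' we mean
\begin{equation}
\rho\to0,\qquad \tilde l_d\to\infty,\qquad \rho\Omega\ge\Lambda^5,\qquad \alpha>1\ \mbox{and}\ \kappa\ge0\ \mbox{fixed}.
\label{limit}
\end{equation}
No other relation among $\rho$, $\tilde l_d$, and $\Omega$ is needed. The symbol $o(1)$ denotes a quantity which vanishes in this limit, uniformly in time.

\subsection{Kinetic model with all two-body collisions}

We use the ergodic quantum Boltzmann equation in its binned form \cite{luiten,holland,davis}. The kinetic energy inside the dimple takes the values $E=0,h,2h,\dots$, with weights $g(E)=(2/\sqrt\pi)\int_E^{E+h}\sqrt x\,dx$. We choose $h$ so that the lowest bin is the ground state, $g(0)=\tilde l_d^{\,-3}$, and round $\varepsilon$ to a multiple of $h$. Thus $h\to0$ in the dilute limit. From here on, energy integrals stand for $h\sum$.

Let $n(E)$ be the occupation and $q=n/(1+n)$. Levels with $E<\varepsilon$ are bound, and are empty at $t=0$. We write $\int\varphi\,dg$ and $\int\varphi\,dG$ for the sums of $\varphi g$ and $\varphi gn$ over bound levels. Levels with $E\ge\varepsilon$ hold reservoir atoms which have been accelerated by the dimple, and have $q(E)=z\,e^{-(E-\varepsilon)/T}$.

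Every collision exchanges an outer pair of energies, $E_0$ and $E_3=E_0+a+a'$, with an inner pair, $E_1=E_0+a$ and $E_2=E_0+a'$, where $a,a'>0$. For any function $\varphi$ which vanishes on the unbound levels,
\begin{align}
\frac{d}{dt}\int\varphi\,dG&=\frac{Q[\varphi]}{\rho}-\int\ell\,\varphi\,dG,\label{kinetic}\\
Q[\varphi]&=\int dG(E_0)\iint da\,da'\;j\,(\varphi_1+\varphi_2-\varphi_0-\varphi_3),\label{Q}\\
j&=\Pi\,(q_3-q_1q_2/q_0),\qquad \Pi=(1+n_1)(1+n_2)(1+n_3).
\end{align}
Here $n_0j=n_0n_3(1+n_1)(1+n_2)-n_1n_2(1+n_0)(1+n_3)$ is the usual Bose collision factor. The prefactor is fixed by the definition of $\tau_{\rm coll}$: an atom at rest in the initial gas is struck at the rate $\rho^{-1}\int E\,\rho e^{-E}dE\to1$.

The three-body loss rate per atom is \cite{garrett,dm}
\begin{equation}
\ell_0=K(N_0^2+6N_0N_{nc}+6N_{nc}^2),\qquad
\ell_{nc}=3K(N_0^2+4N_0N_{nc}+2N_{nc}^2)
\end{equation}
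in the ground and excited levels respectively. Its mean $\bar\ell=N^{-1}\int\ell\,dG$ satisfies $KN^2\le\bar\ell\le\ell_{nc}\le6KN^2$.

The bound atoms have kinetic energy $U=\int E\,dG$ and binding energy $B=\varepsilon N-U$. A subscript $c$ will denote the part of a time derivative which comes from $Q$. The conservation laws $\dot N_r=-\dot N_c$ and $\dot E_r=\dot B_c$ close the system. They integrate to
\begin{equation}
\xi=p+\int_0^t\bar\ell\,p\,dt,\qquad
f_rT=1+\frac{1}{3\rho\Omega}\Big[B+\int_0^t dt\int\ell\,(\varepsilon-E)\,dG\Big].
\label{conserve}
\end{equation}
In particular, $1\le f_rT\le1+\alpha\xi$.

Equation (\ref{Q}) contains four channels, according to how many of $E_1,E_2,E_3$ are unbound. These are internal collisions (none), capture and evaporation (one), redistribution by reservoir atoms (two), and loading by pairs of reservoir atoms (three). Reference \cite{dm} keeps the last two.

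\section{Results}\label{results}

\subsection{Growth law}\label{growth}

We measure the progress toward degeneracy by
\begin{equation}
s=\min\{1,\ \ln(N/\rho)/\Lambda\}.
\end{equation}
Fix any sufficiently small $s_0>0$ and any sufficiently large $M$. In Appendices \ref{appconvex}--\ref{appgrowth} we prove the following statements in the dilute limit.

(i) The variable $s$ first reaches $s_0$ at a time $t_0\le2s_0\Lambda$.

(ii) From the time $t_0+\sqrt\Lambda$ onward, for as long as $s\ge s_0/2$ and $\xi\le M$, we have $U/\varepsilon N=o(1)$ and
\begin{equation}
\ln\frac{N(t_2)}{N(t_1)}=\int_{t_1}^{t_2}\Big[\frac{T_d-T}{T^2}-\bar\ell\,\Big]dt+o(1)\,(1+t_2-t_1),
\qquad T_d\equiv\frac{\alpha}{s}.
\label{law}
\end{equation}

(iii) In the same period, the average of $N_{nc}/N$ over any unit time interval on which $N\ge\Lambda^3$ is $o(1)$.

(iv) If the depth is raised in finitely many sudden steps when $p$ is of order one, (ii) and (iii) continue to hold on bounded time intervals, with the current value of $\alpha$.

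A simple picture, which plays no part in the proof, explains Eq.~(\ref{law}). The dimple increases both the density and the speed of passing reservoir atoms, so each bound atom is struck at the large rate $\varepsilon/T^2$. Nearly every such collision is a capture. The bound gas heats until evaporation almost cancels this inflow, which happens at the temperature $T_d$. An arriving atom has energy $T$ above the rim, while a departing one carries $T_d$. Heat is thus removed at the rate $\varepsilon(T_d-T)/T^2$ per bound atom. Each atom which stays releases an energy close to $\varepsilon$, and the ratio is the growth rate.

\subsection{Timescales}\label{times}

While $\xi$ is below a small constant, the integrand in Eq.~(\ref{law}) exceeds $(\alpha-1)/2$, and $N$ grows exponentially. Equation (\ref{conserve}) then gives $\xi=p+O(p^3)+o(1)$. Heating and loss therefore contribute only $O(1)+o(1)\,t$ to the integral. On the scale $t\sim\Lambda$, the growth law reduces to $\Lambda\,ds/dt=\alpha/s-1$ for $s<1$, followed by exponential growth at the rate $\alpha-1$.

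We define the onset time $\tau_{\rm on}$ as the first time at which $N_0=1$, i.e., at which the condensate density reaches $\lambda_{r0}^{-3}$. This cannot precede $s=1$. Once $s=1$, the population passes $\Lambda^3$ within a time $o(\Lambda)$, and is then condensed by (iii). Integrating $s\,ds/(\alpha-s)$ and letting $s_0\to0$, we find
\begin{equation}
\frac{\tau_{\rm on}}{\tau_{\rm coll}}\simeq\Big[\alpha\ln\frac{\alpha}{\alpha-1}-1\Big]\ln\frac1\rho ,
\label{ton}
\end{equation}
where $\simeq$ means that the ratio of the two sides tends to one. The time $\tau_{\rm load}$ needed to reach half of the peak population follows by continuing the exponential growth until $p$ is of order one:
\begin{equation}
\tau_{\rm load}\simeq\tau_{\rm on}+\frac{\ln(\rho\Omega)}{\alpha-1}\,\tau_{\rm coll}.
\label{tload}
\end{equation}
The final approach, described in Sec.~\ref{yield}, adds only a bounded time. Both timescales decrease with depth. Their logarithmic form agrees with the estimate of Ref.~\cite{comparat}, but their coefficients depend strongly on $\alpha$ and diverge at the threshold $\alpha=1$.

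For comparison, Appendix \ref{appdm} shows that the equations of Ref.~\cite{dm} imply
\begin{equation}
\frac{\tau_{\rm on}}{\tau_{\rm coll}}\ge\frac{\ln(1+\varepsilon^{-3/2})}{\rho},\qquad
N\le\max\big\{\varepsilon^{3/2},\sqrt{2\rho/K}\big\}.
\label{dmbound}
\end{equation}
The first bound exceeds Eq.~(\ref{ton}) by a factor of order $\rho^{-1}\Lambda^{-5/2}$. The second forces $p\to0$ whenever $\kappa>0$. We now show that $p$ reaches values of order one when all collisions are kept.

\subsection{Effect of three-body loss}\label{yield}

Move the origin of time to the instant when $p$ first reaches a small fixed value. By Eq.~(\ref{law}), any sequence of solutions has a subsequence on which $\ln p$ converges uniformly on bounded intervals. On such intervals $N\gg\Lambda^3$. By (iii) we may then replace $\bar\ell$ by $\kappa p^2$ under time integrals, and $\Lambda f_0/3-p$ tends to zero in the mean. Since $U/\varepsilon N\to0$, Eq.~(\ref{conserve}) becomes $T=1+\alpha(p+\kappa\int_{-\infty}^tp^3dt)$. The lower end of this integral is controlled by the exponential growth found above. The limit thus obeys
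\begin{equation}
\dot p=p\Big[\frac{\alpha-T}{T^2}-\kappa p^2\Big],\qquad \dot T=\alpha p\,\frac{\alpha-T}{T^2},
\label{odes}
\end{equation}
with $(p,T)\to(0,1)$ as $t\to-\infty$. The temperature rises monotonically and stays below $\alpha$, so $\xi$ stays bounded and the conditions in (ii) never fail. Eliminating $t$ gives
\begin{equation}
\frac{dp}{dT}=\frac1\alpha\Big[1-\frac{\kappa p^2T^2}{\alpha-T}\Big],\qquad p(1)=0.
\label{riccati}
\end{equation}
This has a unique solution, so the whole sequence converges. We define the peak condensate fraction from the limiting curve, $F_0^{\rm peak}=3p_{\rm peak}/\Lambda$ with $p_{\rm peak}=\sup p$. Without loss, $p_{\rm peak}=1-1/\alpha$, which agrees at leading order with the equilibrium energy balance of Ref.~\cite{dm}.

For $\kappa>0$, let $p_c>0$ solve
\begin{equation}
\kappa p_c^2T_c^2=\alpha-T_c,\qquad T_c=1+\alpha p_c .
\label{pc}
\end{equation}
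For $T\le T_c$, Eq.~(\ref{riccati}) gives $1-p^2/p_c^2\le\alpha\,dp/dT\le1$. For $T>T_c$ it gives $dp/dT<0$ whenever $p\ge p_c$. Hence
\begin{equation}
p_c\tanh1\le p_{\rm peak}\le p_c ,
\end{equation}
where $\tanh1\approx0.76$. At fixed depth and large $\kappa$, $p_c\approx\sqrt{(\alpha-1)/\kappa}\propto1/\Omega$. This is the power of $\Omega$ found in Ref.~\cite{dm}.

A better choice of depth changes this power. Eliminating $\alpha$ from Eq.~(\ref{pc}), we get
\begin{equation}
\kappa p_c^3=\frac{T_c(1-p_c)-1}{T_c^2}\le\frac{(1-p_c)^2}{4},
\end{equation}
with equality at $T_c=2/(1-p_c)$. Thus no fixed $\alpha$ yields more than $p^*$, and the depth $\alpha^*\Lambda$ yields at least $0.76\,p^*$, where
\begin{equation}
4\kappa\,p^{*3}=(1-p^*)^2,\qquad 0<p^*<1,\qquad \alpha^*=\frac{1+p^*}{p^*(1-p^*)} .
\label{pstar}
\end{equation}
For large $\kappa$, $p^*\approx(4\kappa)^{-1/3}\propto\Omega^{-2/3}$. A deeper dimple has a larger initial gain, but it also heats and expands the reservoir more, which slows the loading.

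\subsection{Optimal ramp of the dimple depth}\label{ramp}

Suppose now that the depth is raised in steps. By (iv), Eqs.~(\ref{odes}) and (\ref{riccati}) hold with $\alpha$ a nondecreasing step function, and $\alpha>T$ throughout. Put $v=\kappa p^2T^2$ and $x=\alpha-T-v$. Then
\begin{equation}
\frac{dp}{dT}=\frac{x}{(x+v)(x+v+T)}\le\frac{1}{\big(\sqrt v+\sqrt{v+T}\big)^2},
\label{hj}
\end{equation}
with equality when $\alpha$ equals
\begin{equation}
\alpha_{\rm opt}=T+v+\sqrt{v(v+T)} .
\label{alphaopt}
\end{equation}
Let $p_{\rm opt}(T)$ solve Eq.~(\ref{hj}) with equality and $p_{\rm opt}(1)=0$. The right-hand side is locally Lipschitz in $p\ge0$, so every ramp obeys $p\le p_{\rm opt}$.

This bound can be approached. Along $p_{\rm opt}$, the function $\alpha_{\rm opt}(T)$ is continuous and increasing. On any finite range of $T$ we can therefore choose an increasing staircase with $\alpha_{\rm opt}<\alpha\le(1+\delta)\alpha_{\rm opt}$. Using $p\le p_{\rm opt}$ in Eq.~(\ref{riccati}) gives $dp/dT\ge(1+\delta)^{-1}dp_{\rm opt}/dT$. The supremum of $p_{\rm peak}$ over all such ramps is thus $p_\infty\equiv p_{\rm opt}(\infty)$. It is finite for $\kappa>0$, since Eq.~(\ref{hj}) implies $d(p^3)/dT\le3/(4\kappa T^2)$.

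To evaluate $p_\infty$, define $2y=p+\sqrt{p^2+1/(\kappa T)}$, so that $1/(\kappa T)=4y(y-p)$. Equality in Eq.~(\ref{hj}) reads $d(\kappa T)^{-1}/dp=-4y^2$, or $dy/dp=y(1-y)/(2y-p)$. This flow conserves $(2-py)/(1-y)+2\ln|1-y|$ and does not cross $y=1$. It starts at $p=0$, $y=y_0\equiv(4\kappa)^{-1/2}$, and ends at $y=p=p_\infty$. Therefore the maximal condensate fraction is
\begin{equation}
F_0^{\rm max}=\frac{3p_\infty}{\ln(1/\rho)},\qquad
\frac{2-p_\infty^2}{1-p_\infty}+2\ln|1-p_\infty|=\frac{2}{1-y_0}+2\ln|1-y_0| .
\label{pinf}
\end{equation}
Here $p_\infty$ lies on the same side of 1 as $y_0$, and $p_\infty=1$ if $y_0=1$. The root is unique, because the left-hand side has derivative $p_\infty^2/(1-p_\infty)^2$.

For weak loss, $p_\infty\approx\ln(1/\kappa)$, whereas any fixed depth gives $p_{\rm peak}<1$. At $\kappa=1/4$, $p_\infty=1$ and $p^*\approx0.57$. For strong loss, $p_\infty\approx[3/(4\kappa)]^{1/3}$, which exceeds $p^*$ by the factor $3^{1/3}$. In laboratory variables this last result is
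\begin{equation}
F_0^{\rm max}\approx\bigg[\frac{9}{4\,L\,n_{r0}^2\,\tau_{\rm coll}\,\Omega^2\ln(1/\rho)}\bigg]^{1/3}.
\end{equation}

\section{Summary and Outlook}\label{summary}

We have derived the loading dynamics of a square dimple from the quantum Boltzmann equation with all two-body collisions and three-body loss. For a dilute reservoir, capture and evaporation dominate the exchange of atoms, and the population follows Eq.~(\ref{law}). This determines the onset and loading times, Eqs.~(\ref{ton}) and (\ref{tload}), and the rise and decay of the condensate, Eq.~(\ref{odes}). It also gives a nearly optimal fixed depth, Eq.~(\ref{pstar}), and the optimal ramp and its yield, Eqs.~(\ref{alphaopt}) and (\ref{pinf}). The most direct experimental test is the depth dependence of the initial condensate growth rate, $(\alpha-1)/\tau_{\rm coll}$.

Our results are asymptotic, and the large parameter is only $\ln(1/\rho)$. We do not claim that they are quantitatively accurate at $\rho=0.05$--$0.2$, where Ref.~\cite{dm} worked. The optimization covers depths which are fixed multiples of $\Lambda$, and the limits of small and large $\kappa$ are taken after the dilute limit. One should also note that the dimple exchanges atoms at a rate of order $\alpha p$ times the total collision rate in the reservoir. Treating the reservoir as equilibrated is well justified during onset and exponential growth, but is an idealization near the optimal yield.

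It would be useful to relax this assumption, and to include mean-field shifts and a finite trap depth. The comparison method of Appendix \ref{appentropy} may also apply to laser-cooled or replenished reservoirs \cite{stellmer,chen,kovalchuk}.

\appendix

\section{Inequalities for convex moments}\label{appconvex}

In Appendices \ref{appconvex}--\ref{appgrowth} we consider times at which $\xi\le M$, and take $\rho$ and $h$ sufficiently small. The letters $c$ and $C$ denote positive constants which depend only on $\alpha$, $\kappa$, and $M$, and may change from line to line. By Eq.~(\ref{conserve}), $p\le M$, $1\le T\le C$, and $\ell\le C$. We write
\begin{equation}
\zeta=\int_{E\ge\varepsilon}q\,dE=\rho\,[T^{-2}+o(1)].
\end{equation}
The model is a finite system of ordinary differential equations, and all occupations are positive for $t>0$. Hence all the derivatives below exist.

Let $\varphi\ge0$ be convex and vanish for $E\ge\varepsilon$. Then $\Delta=\varphi_0+\varphi_3-\varphi_1-\varphi_2$ lies between $0$ and $\varphi_0$. Expand
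\begin{equation}
j=n_3+n_3(n_1+n_2)-n_1n_2-n_1n_2(1+n_3)/n_0 .
\end{equation}
In the second term, use the symmetry $a\leftrightarrow a'$ and take $a+a'$ as a new variable. It then combines with the third term into a nonnegative second difference. This is the convex positivity of Escobedo and Vel\'azquez \cite{ev} and Lu \cite{lu}, from whom we also borrow the use of dyadic energy shells. We obtain $Q[\varphi]\ge Q_3+Q_2-Q_1$, where
\begin{align}
Q_3&=\int dG(x)\iint_{a\le a'}da\,da'\,n(x+a)\,n(x+a')\big[\varphi(x+a'+a)-2\varphi(x+a')+\varphi(x+a'-a)\big],\\
Q_2&=\int dg(E_0)\iint da\,da'\,n_1n_2\,\Delta,\\
Q_1&=\int dG(E_0)\iint da\,da'\,n_3\,\Delta\le\int dG(x)\,\varphi(x)\int da\,a\,n(x+a).
\end{align}
All three integrands are nonnegative. We make four choices of $\varphi$.

\subsection{Binding energy}

Take $\varphi=(\varepsilon-E)_+$. Then $\Delta\le(E_3-\varepsilon)_+$, so $Q_1\le C\rho(B+N)$. The terms of $Q_2$ with $E_1$ bound and $E_2$ unbound have $\Delta=E_1-E_0$, and sum to at least $c\rho\int E^2dG$. Those with both unbound sum to at least $c\rho^2\varepsilon^{5/2}$. Since $E^2\ge\varepsilon^2-2\varepsilon(\varepsilon-E)$,
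\begin{equation}
\dot B_c\ge c\Lambda^2(N+\rho)-C\Lambda B .
\label{Bdot}
\end{equation}

\subsection{Pairs of nearby levels}

Take $\varphi=\phi\equiv[f(E)-f(\varepsilon)]_+$ with $f=1/(1+\sqrt E)$. Let a prime restrict an integral to bound $x+a$. We claim that for any fixed $A_0$ and $a_0$,
\begin{equation}
Q[\phi]\ge\int dG(x)\int' da\;a\,n(x+a)\big[A_0\mathbf 1_{a\le a_0}-1\big]-CN,
\label{corrector}
\end{equation}
with $C$ depending also on $A_0$ and $a_0$. The term $-1$ accounts for the bound part of $Q_1$. The unbound part is at most $C\rho\Lambda N$.

The function $f''=(1+3\sqrt E)/[4E^{3/2}(1+\sqrt E)^3]$ is decreasing. For bound $x+a'$, the bracket in $Q_3$ is therefore at least $a^2f''(x+a')/2$. For bound $E_1\le E_2$ we have $\Delta\ge(E_1-E_0)^2f''(E_1)/2$. Summing over $E_0$ and renaming $E_1$ as $x$ gives $Q_2\ge c\int dG(x)\,x^3f''(x)\int'da\,n(x+a)$.

Now fix $x$. For $A=a_0,a_0/2,\dots$, let $m=\int'_{A/2<a\le A}n(x+a)\,da$. Since the values of $A$ are summable, Eq.~(\ref{corrector}) follows from
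\begin{equation}
cA^2f''(x+A)\,m^2+c\,x^3f''(x)\,m-A_0A\,m\ge-CA .
\end{equation}
This is immediate if $cx^3f''(x)\ge A_0A$. Otherwise, the bound $x^3f''(x)\ge x^{3/2}/[4(1+\sqrt x)^2]$ shows that $x\le C$, and then that $x^{3/2}\le CA$. Hence $f''(x+A)\ge c/A$, and the left-hand side is at least $A(cm^2-A_0m)\ge-CA$.

\subsection{Kinetic energy}\label{appU}

Consider a unit time interval on which $c\bar N\le N\le C\bar N$, with $\bar N\ge\rho\Lambda$. Take $\varphi=(R-E)_+$ with $R=(3/4)^k\varepsilon$, and let $\bar N\chi_k$ be the bound population above $R$. Since $\Delta=0$ unless $E_3>R$,
\begin{equation}
Q_1\le CR\bar N\big(\sqrt\varepsilon\,\bar N\chi_k+\rho\varepsilon\big).
\end{equation}
The terms of $Q_2$ with $E_1,E_2\in(3R/4,R]$ and $E_0\le R/4$ have $\Delta\ge R/4$. They give $Q_2\ge cR^{3/2}\bar N^2(\chi_{k+1}-\chi_k)^2$. Integrating Eq.~(\ref{kinetic}) over the interval, we find
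\begin{equation}
\int(\chi_{k+1}-\chi_k)^2dt\le C\,(4/3)^{k/2}\Big[\int\chi_k\,dt+\frac{\rho\sqrt\varepsilon}{\bar N}\Big].
\end{equation}
As $\chi_0=0$, induction gives $\int\chi_k\,dt=o(1)$ for every fixed $k$. Since $U/\varepsilon N\le(3/4)^k+C\chi_k$,
\begin{equation}
\int\frac{U}{\varepsilon N}\,dt=o(1).
\label{Usmall}
\end{equation}

\subsection{Excited population}\label{appcond}

Consider the same interval, now with $\bar N\ge\Lambda^3$. Let $\mu_k$ be the bound population of the shell $(\epsilon_k/2,\epsilon_k]$, where $\epsilon_k=2^{-k}\varepsilon\ge h$. Put
\begin{equation}
H=C'(\Lambda+\ln\bar N+k),\qquad R=\epsilon_k/H,\qquad \varphi=\big(e^{-E/R}-e^{-\varepsilon/R}\big)_+,\qquad X=\int\varphi\,dG,
\end{equation}
with $C'$ a large constant.

Divide the shell into at most $H$ cells of width at most $R$. In $Q_3$ keep the terms with $x\le\epsilon_k/4$ and with $x+a$ and $x+a'$ in the same cell. For these the bracket is at least $e^{-(x+R)/R}(1-e^{-a/R})^2\ge c\,\varphi(x)$. We sum over cells with the Cauchy-Schwarz inequality. In $Q_2$ keep the terms with $E_1$ and $E_2$ unbound. Bounding $Q_1$ and the loss by $\nu X$, with $\nu=C\sqrt\Lambda\,\bar N$, we get
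\begin{equation}
\rho\dot X\ge\frac{c\,\mu_k^2}{H\epsilon_k}\big(X-Ne^{-H/4}\big)_++c\rho^2R^{3/2}-\nu X .
\end{equation}
After the negligible time $\rho/\nu$, the last two terms ensure that $X\ge c\rho^2R^{3/2}/\nu$. For large $C'$ this exceeds $2Ne^{-H/4}$. From then on, $\rho\,d\ln X/dt\ge c\mu_k^2/(H\epsilon_k)-\nu$, while $\ln X$ can change by at most $H$. Hence $\int\mu_k^2\,dt\le CH\epsilon_k(\nu+\rho H)$. Taking square roots and summing over $k$,
\begin{equation}
\int\frac{N_{nc}}{N}\,dt\le\frac\rho\nu+C\Lambda^{3/4}\sqrt{\frac{\Lambda+\ln\bar N}{\bar N}}=o(1).
\label{cond}
\end{equation}

\section{Entropy inequalities from a fictitious reservoir}\label{appentropy}

The key step is to compare the true reservoir with a fictitious one, which has an arbitrary inverse temperature $\beta\in[1/M,M]$ but the same $\zeta$. For all $E\ge0$ define
\begin{equation}
\omega(E)=z_\beta\,e^{-\beta(E-\varepsilon)},\qquad z_\beta=\zeta\,b(\beta),\qquad b(\beta)=(1-e^{-\beta h})/h .
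\end{equation}
Let $\eta=q-\omega$ on unbound levels and $\eta=0$ on bound ones. Then $\int\eta\,dE=0$, and
\begin{equation}
\gamma(\beta)\equiv-\frac1\rho\int E\,\eta\,dE=\frac\zeta\rho\Big[\frac1{b(\beta)}-\frac1{b(1/T)}\Big]=\frac{1/\beta-T}{T^2}+o(1).
\end{equation}
If we replace $j$ by $\eta_3$ in Eq.~(\ref{Q}), then for every $\varphi$ we get exactly
\begin{equation}
\int dG(x)\int dE_3\,\eta_3\Big[2\int_{E>x}\varphi\,dE-(E_3-x-h)\varphi(x)\Big]=\rho\,\gamma(\beta)\int\varphi\,dG .
\label{gain}
\end{equation}
Apart from Bose factors, the true reservoir thus acts as the fictitious one plus a uniform gain $\gamma(\beta)$.

Let $S=\int[(1+n)\ln(1+n)-n\ln n]\,dg$ and $\psi=-\ln q$. Then $0\le S-\int\psi\,dG\le N$. The integrand of $S$ is concave, and is at most $2\sqrt n$ and at most $n+n\ln(1+1/n)$. Since $\int dg\le C\Lambda^{3/2}$, Jensen's inequality gives
\begin{equation}
S\le C\Lambda^{3/4}\sqrt N,\qquad S\le N\ln_+(1/N)+CN\ln\Lambda .
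\label{Sbound}
\end{equation}
With a constant $c_1>0$ chosen below, define
\begin{equation}
\hat S=S+c_1\rho\int\phi\,dG,\qquad \Psi(\beta,t)=\hat S+\beta B+N\ln z_\beta .
\end{equation}
Also define the entropy deficit $\mathcal D=[N\ln(1/N)-S-2U]_+$ for $N\ge\rho$, and $\mathcal D=0$ otherwise. We will prove that
\begin{equation}
\partial_t\Psi\ge\big[\gamma(\beta)-\bar\ell\,\big]\Psi+c\,\mathcal D-C\,(B+|\Psi|)/\Lambda .
\label{master}
\end{equation}

\subsection{Two-body collisions}

Let $|\sigma|\le\Lambda^{-1/2}$, and set $u=\psi+\ln\omega+\sigma$ on bound levels and $u=0$ elsewhere. Then
\begin{equation}
Q[u]/\rho=\dot S_c+\beta\dot B_c+(\ln z_\beta+\sigma)\dot N_c .
\end{equation}
By Eq.~(\ref{gain}), the part $\eta_3$ of $j$ contributes $\rho\gamma\Psi+O(\rho N)$ to $Q[u]$. We bound the remainder $\mathcal R=(j-\eta_3)(u_1+u_2-u_0-u_3)$ in each channel. We use the elementary fact that, for positive $P$, $P'$, and $r$,
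\begin{equation}
(P-r)\ln(P'/r)\ge-|P-P'|\,|\ln(P/P')|,
\label{elem}
\end{equation}
where the left-hand side is negative only if $r$ lies between $P$ and $P'$.

{\it Internal collisions.} With $r=q_1q_2/q_0$, we have $\mathcal R=\Pi(q_3-r)\ln(q_3/r)\ge0$.

{\it Capture and evaporation.} With the same $r$,
\begin{equation}
\mathcal R=\big[(\omega_3-r)+(\Pi-1)(q_3-r)\big]\ln(e^\sigma\omega_3/r).
\end{equation}
The first term is at least $-C\sigma^2\omega_3$. Its integral is at least $-C\sigma^2\rho\Lambda N\ge-C\rho N$. The second term is negative only if $r\le C\rho$. In that case $q_1q_2\le r\le1/4$, so $\min(n_1,n_2)\le1$ and $\Pi-1\le C(n_1+n_2+\rho)$. Writing $w=E_3-\varepsilon$, this term is thus at least $-C\rho(n_1+n_2+\rho)(1+w)e^{-cw}$. At fixed $E_0$ and $a$, the condition $E_2<\varepsilon$ requires $w<a$. By symmetry in $a$ and $a'$, the channel contributes at least
\begin{equation}
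-C\rho N-C\rho\int dG(x)\int'da\;n(x+a)\min(a,1).
\label{chA}
\end{equation}

{\it Redistribution.} Take $E_1$ bound and $E_2$ unbound; the opposite case gives an equal contribution. Now let $r=q_1/q_0$. Integrating over $E_2$,
\begin{equation}
\frac1\zeta\int\mathcal R\,dE_2=\big[(e^{-\beta a}-r)+(\bar\Pi-1)(e^{-a/T}-r)\big]\ln(e^{-\beta a}/r)\equiv I_1+I_2 .
\end{equation}
Here $\bar\Pi$ is the average of $\Pi$ with weight $q_2$, so $n_1\le\bar\Pi-1\le C(n_1+\rho)$. Note that $I_1\ge0$. Put $\beta_0=\frac12\min(\beta,1/T)$.

If $r\ge e^{-\beta_0a}$, then $\frac12I_1+I_2\ge\frac12\bar\Pi r(1-e^{-\beta_0a})\beta_0a$, and $\bar\Pi r\ge(1+n_1)q_1=n_1$. If $r<e^{-\beta_0a}$, then $q_1\le r$ gives $n_1\le1/(e^{\beta_0a}-1)$, and Eq.~(\ref{elem}) gives $I_2\ge-C(n_1+\rho)\,a\,e^{-2\beta_0a}$. In both cases
\begin{equation}
\tfrac12I_1+I_2\ge c\,n_1\min(a,a^2)-\frac{Ca}{e^{\beta_0a}-1},
\label{chB}
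\end{equation}
and the last term is integrable in $a$.

The other half of $I_1$ produces $\mathcal D$. With $\theta=\psi_1-\psi_0-\beta a$, we have $I_1=e^{-\beta a}\theta(1-e^{-\theta})\ge e^{-\beta a}(\theta-1)_+$. Keep only $E_0\le\varepsilon-2$ and $1\le a<2$. The mean of $n_1$ over this range of $a$ is at most $CN$. By Jensen's inequality, the mean of $\theta$ is at least $\ln(1/N)-\psi_0-C$. The population above $\varepsilon-2$ is at most $2U/\varepsilon$, and $\ln(1/N)\le\varepsilon$ for $N\ge\rho$. This half therefore contributes at least $c\rho\mathcal D-C\rho N$.

{\it Pair loading.} Let $r=1/q_0$ and $\hat q=z\,e^{(\varepsilon-E_0)/T}$. Integrating over $E_1$ and $E_2$,
\begin{equation}
\iint\mathcal R\,dE_1dE_2=\zeta^2\Big[\Big(\frac1{\omega_0}-r\Big)+(\bar\Pi-1)\Big(\frac1{\hat q}-r\Big)\Big]\ln\frac{e^{-\sigma}}{\omega_0r},
\end{equation}
where now $1\le\bar\Pi\le C$. Both $1/\omega_0$ and $1/\hat q$ are at most $C\rho^{-1}e^{-c(\varepsilon-E_0)}$, and $|\ln(\omega_0/\hat q)|\le C(1+\varepsilon-E_0)$. By Eq.~(\ref{elem}), the channel contributes at least $-C\rho N$.

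The terms containing $n(x+a)$ in Eqs.~(\ref{chA}) and (\ref{chB}) have a total coefficient
\begin{equation}
\rho\big[c\min(a,a^2)-C\min(a,1)\big]\ge c_1\rho\,a\big[1-A_0\mathbf 1_{a\le a_0}\big]
\end{equation}
for suitable constants $c_1$, $A_0$, and $a_0$. This fixes $c_1$. Adding $c_1\rho$ times Eq.~(\ref{corrector}) cancels these terms, leaving
\begin{equation}
\dot{\hat S}_c+\beta\dot B_c+(\ln z_\beta+\sigma)\dot N_c\ge\gamma(\beta)\Psi(\beta)+c\,\mathcal D-CN .
\label{coll}
\end{equation}

\subsection{Reservoir dynamics and three-body loss}

The changing reservoir adds $N\dot\zeta/\zeta$ to $\partial_t\Psi$. This is a combination of $\dot B_c$ and $\dot N_c$ with coefficients of order $N/N_r\le C/\Lambda$. We absorb it into Eq.~(\ref{coll}) by shifting $\beta$ and $\sigma$ by $O(1/\Lambda)$, having chosen the constants for a slightly wider range of $\beta$. The shift changes the right-hand side by at most $C(B+N+|\Psi|)/\Lambda$.

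Three-body loss is equivalent to removing all bound atoms at the rate $\ell_{nc}$, and returning a current $J=(\ell_{nc}-\bar\ell)N\le6KN^3$ to the ground state. The removal contributes at least $-\ell_{nc}\Psi$ to $\partial_t\Psi$. The return contributes at least $J(\beta\varepsilon+\ln z_\beta)\ge J(\Psi-\hat S)/N$. The sum is at least $-\bar\ell\Psi-6KN^2\hat S$. Using Eq.~(\ref{Sbound}), $KN^2\le C$, and $K\le C\Lambda^{-8}$,
\begin{equation}
KN^2S\le CN\,(KN^2)^{3/4}K^{1/4}\Lambda^{3/4}\le CN .
\end{equation}

This proves Eq.~(\ref{master}) with an extra error $-CN$. To remove it, write $\partial_t\Psi=(\partial_t\Psi-C_1\dot B_c/\Lambda^2)+C_1\dot B_c/\Lambda^2$. The first part obeys the same estimate, with constants independent of $C_1$ for large $\Lambda$, because it involves only a further small shift of $\beta$ and $\sigma$. By Eq.~(\ref{Bdot}), the second part is at least $cC_1N-CC_1B/\Lambda$. Choosing $C_1$ large completes the proof.

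\section{Derivation of the growth law}\label{appgrowth}

At each time, $\Psi$ increases from $-\infty$ to $\infty$ as $\beta$ runs over $(0,\infty)$. Let $\beta_*(t)$ be its zero. For $\beta\in[1/M,M]$ we have $B+cN\le\partial_\beta\Psi\le B+CN$. Differentiating $\Psi(\beta_*,t)=0$ and using Eq.~(\ref{master}) gives, whenever $\beta_*$ is in this range,
\begin{equation}
\dot\beta_*\le\frac C\Lambda-\frac{c\,\mathcal D}{\Lambda N}.
\label{betadot}
\end{equation}
Changing $M$ alters $c_1$, but this moves $\beta_*$ by only $O(\rho)$.

\subsection{Initial stage}

Here we take $M=8$, so that the constants do not depend on $s_0$. While $s\le s_0$ and $t\le\Lambda$, we have $\xi=o(1)$, $T=1+o(1)$, and $\bar\ell=o(1)$. As $t\to0$, $S/N\to\infty$, so $\beta_*<1/8$ initially. By Eq.~(\ref{betadot}), $\beta_*\le1/4$ up to a time $c\Lambda$.

During this time $\Psi(1/2)\ge B/4$. Since $\gamma(1/2)=1+o(1)$, Eq.~(\ref{master}) gives $\partial_t\Psi(1/2)\ge[1-o(1)]\Psi(1/2)$. Equation (\ref{Bdot}) gives $B\ge\rho$ at $t=1$, and Eq.~(\ref{Sbound}) gives $\Psi(1/2)\le C\Lambda\max(N,\rho)$. Hence $N$ reaches $\rho^{1-s_0}$ at a time $t_0\le2s_0\Lambda$, provided $2s_0<c$. This proves (i), and shows that $\beta_*(t_0)\le1/4$.

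\subsection{Growth rate in terms of $\beta_*$}

Now take $M\ge\max(8,6\alpha/s_0)$. Consider times after $t_0$, for as long as $s\ge s_0/2$, $\xi\le M$, and $\beta_*\le1$. The equation $\Psi(\beta_*)=0$ reads
\begin{equation}
\beta_*\Big(\alpha-\frac{U}{\Lambda N}\Big)=s+d-\frac{\ln(z_{\beta_*}/\rho)}{\Lambda}+o(1),\qquad
d\equiv\frac{N\ln_+(1/N)-S}{\Lambda N}.
\label{root}
\end{equation}
Here $d\ge-o(1)$ by Eq.~(\ref{Sbound}), and $z_{\beta_*}\le C\rho$. Therefore
\begin{equation}
\beta_*\ge s/\alpha-o(1)\ge2/M,\qquad c\Lambda N\le B\le\varepsilon N .
\label{lower}
\end{equation}
It follows that the logarithmic term in Eq.~(\ref{root}) is $o(1)$.

Fix $0<\delta\le1/M$ and define $Y_\pm=\pm\Psi(\beta_*\pm\delta,t)/\delta=B+O(N)$. Apply Eq.~(\ref{master}) at $\beta=\beta_*\pm\delta$. Because $\Psi$ has opposite signs at these two points, we obtain both a lower and an upper bound on the growth rate:
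\begin{equation}
\pm\Big[\frac{d\ln Y_\pm}{dt}-\gamma(\beta_*)+\bar\ell\,\Big]\ge-C\delta-\frac C\delta\Big(\frac1\Lambda+|\dot\beta_*|\Big).
\end{equation}
Let $\Delta t=t_2-t_1$ and $\Delta\beta_*=\beta_*(t_2)-\beta_*(t_1)$. The one-sided bound (\ref{betadot}) implies $\int|\dot\beta_*|\,dt\le|\Delta\beta_*|+C\Delta t/\Lambda$. Hence
\begin{equation}
\bigg|\ln\frac{B(t_2)}{B(t_1)}-\int_{t_1}^{t_2}\big[\gamma(\beta_*)-\bar\ell\,\big]dt\bigg|
\le C\delta\,\Delta t+\frac C\delta\Big(|\Delta\beta_*|+\frac{1+\Delta t}{\Lambda}\Big).
\label{twosided}
\end{equation}
In particular, with $\delta=1/M$, $\ln N$ changes by at most $C(1+\Delta t)$. Thus $N$ varies by a bounded factor on unit intervals, and Eqs.~(\ref{Usmall}) and (\ref{cond}) apply.

\subsection{Identification of $\beta_*$}

Let $t\ge t_0+\sqrt\Lambda$, and consider the window $[t-\sqrt\Lambda,t]$. Across it, $s$ changes by $o(1)$. By Eqs.~(\ref{betadot}) and (\ref{Usmall}), the average of $(\mathcal D+U)/\Lambda N$ over the window is $o(1)$. Choose a time $t'$ in the window at which this quantity is $o(1)$. Since $d\le(\mathcal D+2U)/\Lambda N$, Eq.~(\ref{root}) gives $\beta_*(t')=s/\alpha+o(1)$. By Eq.~(\ref{betadot}), $\beta_*$ can rise by only $o(1)$ between $t'$ and $t$. Together with Eq.~(\ref{lower}), this yields
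\begin{equation}
\beta_*(t)=s(t)/\alpha+o(1).
\label{ident}
\end{equation}
The condition $\beta_*\le1$ is therefore never the first to fail. Indeed, $\beta_*\le1/4+o(1)$ in the first window, and $\beta_*\le1/\alpha+o(1)$ afterward.

Inserting Eq.~(\ref{ident}) into Eq.~(\ref{root}), and using $d\ge-o(1)$, we find $U/\varepsilon N=o(1)$ at every such time. Thus $B=\varepsilon N[1-o(1)]$. Moreover $|\Delta\beta_*|\le o(1)+C\Delta t/\Lambda$. We substitute these into Eq.~(\ref{twosided}), take the dilute limit, and then let $\delta\to0$. This proves (ii). Statement (iii) is Eq.~(\ref{cond}).

Finally, a sudden increase of the depth leaves all kinetic energies unchanged, and binds a negligible extra population $O(\rho\sqrt\Lambda)$. Since $N\ge1$, both $U/\Lambda N$ and $d$ remain $o(1)$. By Eq.~(\ref{root}), Eq.~(\ref{ident}) holds immediately after the step with the new $\alpha$. Equations (\ref{betadot}) and (\ref{lower}) preserve it on bounded intervals, and the preceding paragraph applies unchanged. This proves (iv).

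\section{Bounds for the rate equations without capture}\label{appdm}

In the model of Ref.~\cite{dm}, only pair loading adds bound atoms. For infinite trap depth, Appendix A of that paper gives the inflow to a state of energy $E$, in our units, as $\sqrt2\,\rho\,(zT/\rho)^2(1+n)\,\mathcal G(E)$, where
\begin{equation}
\mathcal G(E)=\frac1{\sqrt E}\iint dx\,dy\;x\,y^2e^{-x^2-y^2}.
\end{equation}
The integration region lies within $x,y\ge0$ and $|x-\sqrt{y^2+\varepsilon}|\le\sqrt{2E}$. Since $xe^{-x^2}\le(2e)^{-1/2}$, we have $\mathcal G\le\frac12\sqrt{\pi/e}<1/\sqrt2$. Their reservoir heats and empties, so $zT\le\rho$. The total weight of the bound states is less than $\varepsilon^{3/2}$. Hence
\begin{equation}
\dot N\le\rho\,(N+\varepsilon^{3/2})-KN^3 .
\end{equation}
Dropping the last term and integrating from $N=0$ to $N=1$ gives the first bound in Eq.~(\ref{dmbound}). The second follows because $\dot N<0$ whenever $N>\varepsilon^{3/2}$ and $KN^2>2\rho$.

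\end{document}
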